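\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Optimal rate of a quantum random number generator based on weak laser pulses and an untrusted photon detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many secret random bits can be extracted from the clicks that weak laser pulses cause in an untrusted detector. The detector may have arbitrary memory and may be entangled with the source and with an eavesdropper. The source has to obey a peak bound on the photon content of its pulses. When the rate of clicks without light is below an explicit threshold, we obtain the optimal extraction rate in closed form and prove that entanglement does not lower it.
\end{abstract}
\maketitle

Random numbers for cryptography have to be secret as well as uniform, and a quantum random number generator (QRNG) is useful there only as far as this secrecy can be proved \cite{review}. One of the simplest QRNGs is that of Wei, Zhang, Liu and Guo \cite{Wei}, which records whether a gated avalanche photodiode clicks on an attenuated laser pulse. They tuned the click probability to $1/2$, proposed to suppress afterpulse correlations by keeping at most one bit in seven, and checked the output with statistical tests. Their argument trusts the detector. If the laser is left dark in randomly chosen gates (on-off keying), the same hardware can test its own detector \cite{Brask,VH17}. The entropy produced by such schemes has been bounded with numerical relaxations \cite{VHP,Roch,Ishihara,Brunet}. The treatments of on-off keying by Van Himbeeck and Pironio \cite{VHP} and, most recently, by Brunet \emph{et al.} \cite{Brunet} take the eavesdropper's knowledge of the detector to be classical.

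Entanglement is known to strengthen attacks on related generators \cite{DAvino,RT}, and bounds against quantum eavesdroppers have recently been obtained from semidefinite programs \cite{Ranu,Li,Hahn}. Those bounds concern sources of limited \emph{average} energy, an assumption under which on-off keying with a click detector certifies nothing \cite{VH17}. For a pure input state, quantum side information does not improve the guess of a single outcome \cite{Senno}. This does not settle the extraction rate, because that rate is a conditional von Neumann entropy, which can be lower than the entropy left after any measurement by the eavesdropper \cite{Dai}. In this Letter, we find the rate exactly, for click rates without light below an explicit threshold. The bound is analytic, holds against entangled devices with memory, and is met by an explicit attack. To our knowledge, it is the first exact rate for this generator against a quantum eavesdropper.

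We define one round as follows. The source has a memory $P$, the detector has a memory $M$, and the eavesdropper, Eve, holds a system $E$. The dimensions of $P$ and $M$ are finite but unknown, and the joint state of $PME$ is arbitrary. The user chooses $x=1$ to trigger the laser or $x=0$ to leave it dark. The source then applies an isometry $V_x:P\to S\otimes F$, where $S$ is the emitted light, including all its modes, and $F$ stays in the source. The detector receives only $S$, makes an arbitrary binary measurement on $SM$, and outputs $B=1$ (click) or $B=0$. Our assumption on the source is the quantum form of the peak constraint of Ref.~\cite{VH17}: for every state of $P$, the vacuum probability is at least $\cos^2\theta_x$, that is,
\begin{equation}\label{peak}
V_x^\dagger\bigl(|\mathrm{vac}\rangle\langle\mathrm{vac}|\otimes\openone\bigr)V_x\ \ge\ \cos^2\theta_x\,\openone .
\end{equation}
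Here $\theta_x\ge0$ and $0<\theta\equiv\theta_0+\theta_1<\pi/2$, and we put $\omega=\sin^2\theta$. A laser that is dark for $x=0$ and emits coherent pulses of mean photon number at most $\lambda$ for $x=1$ has $\omega=1-e^{-\lambda}$. Its phase and intensity may fluctuate in a way known to Eve. A finite extinction ratio is covered by $\theta_0>0$.

Let $p$ and $d$ be the click probabilities for $x=1$ and $x=0$, so that $d$ includes dark counts and afterpulses. Let $H=H(B|E)$ be the conditional von Neumann entropy for $x=1$. Entropies are in nats unless bits are stated, and $h$ is the binary entropy. The threshold on $d$ involves a function $\tau(a)$ of $0<a<1$, which is defined by
\begin{gather}
m(y)=-\frac{\ln(1-y)}{y^2},\qquad c=\max\{m(a),m(1-a)\},\nonumber\\
t=a\sqrt{1-m(a)/c},\qquad \zeta=\frac{1-a}{a-t},\nonumber\\
\frac1{\tau(a)}=a\left[1+2\zeta+\frac{c\,\zeta^2}{m(a)}\right].\label{tau}
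\end{gather}
For $a\le1/2$ this is simply $\tau(a)=a$, and $\tau(0.7)\approx0.27$.

Our main result is the following. Suppose that some device has click probabilities with $0\le d<(1-\omega)p$, and set
\begin{equation}\label{a}
a=\frac{\omega p}{\omega p+\bigl[\sqrt{(1-\omega)p}-\sqrt d\,\bigr]^2}.
\end{equation}
If
\begin{equation}\label{region}
d/p\le\tau(a)^2(1-\omega),
\end{equation}
then the minimum of $H$ over all devices with these $p$ and $d$ is
\begin{equation}\label{rate}
R=\frac pa\,h(a).
\end{equation}
The minimum is reached without entanglement, so $R$ is also the value of the classical problem that the methods of Ref.~\cite{VHP} approximate. What is new is that no quantum attack goes below it.

We derive Eq.~(\ref{rate}) from a family of linear bounds. For any $a\in(\omega,1)$, write $a=\sin^2(\theta+\varphi)$ with $0<\varphi<\pi/2-\theta$, and define
\begin{equation}\label{coef}
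\nu=-\frac{\sqrt{1-a}\,\ln(1-a)}{\sin\theta\sin\varphi},\qquad
\kappa=\frac{h(a)+\nu\sin^2\varphi}{a}.
\end{equation}
We call $a$ admissible if $\sin\varphi\le\tau(a)\sqrt a\cos\theta$. We will prove in five steps that, for every admissible $a$, every device satisfies
\begin{equation}\label{linear}
H\ge\kappa p-\nu d .
\end{equation}

First, we replace the source by two pure states. The method is to align the two isometries by a contraction on $F$, as in Ref.~\cite{KSW}. Write $V_x=|\mathrm{vac}\rangle\otimes C_x+W_x$, where $W_x$ has no vacuum component. Equation~(\ref{peak}) gives $C_x^\dagger C_x\ge\cos^2\theta_x$ and $\|W_x\|\le\sin\theta_x$. For an operator $Q$ on $P$, define an operator on $F$ by
\begin{equation*}
O(Q)=C_0(C_0^\dagger C_0)^{-1}\,Q\,(C_1^\dagger C_1)^{-1}C_1^\dagger .
\end{equation*}
It obeys $\|O(Q)\|\le\|Q\|/(\cos\theta_0\cos\theta_1)$ and
\begin{equation*}
V_0^\dagger[\openone\otimes O(Q)]V_1=Q+W_0^\dagger[\openone\otimes O(Q)]W_1 .
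\end{equation*}
The last term is linear in $Q$ and has norm at most $\tan\theta_0\tan\theta_1\|Q\|$, with $\tan\theta_0\tan\theta_1<1$. By the Neumann series, the right side equals $\cos\theta\,\openone$ for some $Q$ with
\begin{equation*}
\|Q\|\le\frac{\cos\theta}{1-\tan\theta_0\tan\theta_1}=\cos\theta_0\cos\theta_1 .
\end{equation*}
The corresponding $O$ is a contraction. Define isometries from $F$ to $F\oplus F$ by $U_0v=(v,0)$ and $U_1v=(Ov,\sqrt{\openone-O^\dagger O}\,v)$. Then $V_x'=(\openone\otimes U_x)V_x$ gives the same state of $SME$ as $V_x$, and $V_0'^\dagger V_1'=\cos\theta\,\openone$. Hence, for qubit states with $\langle\psi_0|\psi_1\rangle=\cos\theta$, the linear map $|\psi_x\rangle\otimes v\mapsto V_x'v$ is an isometry that does not depend on $x$. We absorb it into the measurement. The round now consists of sending $|\psi_x\rangle$ to a detector with memory $PM$ and a click operator $0\le\Pi\le\openone$ on $\mathbb C^2\otimes PM$. The joint state of $B$ and $E$ is unchanged.

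Let $\rho$ be the state of $PM$. We restrict $PM$ to the support of $\rho$ and give Eve a purification, which can only lower $H$. For a qubit operator $\Theta$, put
\begin{equation*}
A(\Theta)=\Tr_{\mathbb C^2}[\Pi(\Theta\otimes\openone)],\qquad
\langle\Theta\rangle=\Tr[\Pi(\Theta\otimes\rho)].
\end{equation*}
Both maps are positive, and $A(\Theta)\le\openone$ when $\Theta$ is a state. Writing $\psi_x=|\psi_x\rangle\langle\psi_x|$, we have $p=\langle\psi_1\rangle$ and $d=\langle\psi_0\rangle$. Up to a common transposition, Eve's unnormalized states for $x=1$ are $\sigma=\rho^{1/2}A(\psi_1)\rho^{1/2}$ after a click and $\rho-\sigma$ otherwise. Thus
\begin{equation}\label{HD}
H=-D(\sigma\|\rho)-D(\rho-\sigma\|\rho),
\end{equation}
where $D(\sigma\|\rho)=\Tr\sigma(\ln\sigma-\ln\rho)$.

Second, we express $H$ through a classical random variable, following Refs.~\cite{HT,LHC}. Frenkel's formula \cite{Frenkel}, after a change of variable, states that for any matrices $\sigma\ge0$ and $\rho>0$,
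\begin{align}
D(\sigma\|\rho)={}&\Tr(\sigma-\rho)+\int_0^1\Tr(\sigma-u\rho)_-\,\frac{\dd u}u\nonumber\\
&+\int_1^\infty\Tr(\sigma-u\rho)_+\,\frac{\dd u}u ,\label{frenkel}
\end{align}
where $X_\pm\ge0$ are the positive and negative parts of $X$. For Eve's states let $G(u)=\Tr(\sigma-u\rho)_+$. Then $\Tr(\sigma-u\rho)_-=G(u)-p+u$ and $\Tr(\rho-\sigma-u\rho)_-=G(1-u)$, so Eqs.~(\ref{HD}) and (\ref{frenkel}) give
\begin{equation}\label{HG}
H=\int_0^1\frac{p(1-u)-G(u)}{u(1-u)}\,\dd u .
\end{equation}
The function $G$ is convex, equals $p-u$ for $u\le0$, and vanishes for $u\ge1$. Its distributional second derivative is therefore the law of a random variable $Y\in[0,1]$, with $G(u)=\mathbb E(Y-u)_+$ and $\mathbb EY=p$. In the scalar case $\rho=1$, $\sigma=y$, the integrand of Eq.~(\ref{HG}) is nonnegative and the integral is $h(y)$. Averaging over $Y$ gives
\begin{equation}\label{HY}
H=\mathbb E\,h(Y).
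\end{equation}

We need one more consequence of Eq.~(\ref{frenkel}). For $K\ge0$ and $\epsilon>0$ it gives
\begin{equation*}
D(\rho+\epsilon K\|\rho)-\epsilon\Tr K=\epsilon^2\int_0^\infty\frac{\Tr(K-u\rho)_+}{1+\epsilon u}\,\dd u .
\end{equation*}
Comparing the terms of order $\epsilon^2$, we obtain
\begin{align}
2\int_0^\infty\Tr(K-u\rho)_+\,\dd u&=\int_0^\infty\Tr\bigl\{[K(\rho+s)^{-1}]^2\bigr\}\,\dd s\nonumber\\
&\le\Tr\bigl[(K\rho^{-1/2})^2\bigr].\label{second}
\end{align}
The inequality follows in the eigenbasis of $\rho$, whose eigenvalues obey $(r_i+s)(r_j+s)\ge(\sqrt{r_ir_j}+s)^2$.

Third, we bound the upper tail of $Y$ by a quantity that is linear in the detector. This is the step that controls Eve's quantum side information. Choose a qubit basis $\{|\chi\rangle,|\chi^\perp\rangle\}$ in which
\begin{equation}\label{basis}
|\psi_1\rangle=\begin{pmatrix}\sqrt a\\ \sqrt{1-a}\end{pmatrix},\qquad
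|\psi_0\rangle=\begin{pmatrix}\sin\varphi\\ \cos\varphi\end{pmatrix}.
\end{equation}
With $g=\sqrt{a(1-a)}$ and $b=a-t\in(0,a]$, define
\begin{equation*}
\Theta=\begin{pmatrix}b&g\\ g&g^2/b\end{pmatrix},\qquad
Z=\begin{pmatrix}b&2g\\ 0&g^2/b\end{pmatrix}.
\end{equation*}
The matrix $\Theta$ is positive, has rank one, and is the Hermitian part of $Z$. Since $g^2/b\ge1-a$, we also have $\psi_1-t|\chi\rangle\langle\chi|\le\Theta$. Applying $A$ gives $A(\psi_1)-t\openone\le A(\Theta)$. Therefore $\sigma-t\rho\le K$ for $K=\rho^{1/2}A(\Theta)\rho^{1/2}$, and so $G(t+u)\le\Tr(K-u\rho)_+$. By Eq.~(\ref{second}),
\begin{equation*}
\mathbb E\bigl[(Y-t)_+^2\bigr]=2\int_0^\infty G(t+u)\,\dd u\le\Tr\bigl\{[A(\Theta)\rho^{1/2}]^2\bigr\}.
\end{equation*}
Because $\Theta=|w\rangle\langle w|$ for some vector $w$, we have $A(\Theta)=\langle w|\Pi|w\rangle$, and the right side is a squared Hilbert--Schmidt norm:
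\begin{align*}
\Tr\bigl\{[A(\Theta)\rho^{1/2}]^2\bigr\}&=\bigl\|\Pi^{1/2}(\Theta\otimes\rho^{1/2})\Pi^{1/2}\bigr\|_2^2\\
&\le\bigl\|\Pi^{1/2}(Z\otimes\rho^{1/2})\Pi^{1/2}\bigr\|_2^2\\
&\le\bigl\|(Z\otimes\rho^{1/2})\Pi^{1/2}\bigr\|_2^2 .
\end{align*}
The first inequality holds because taking the Hermitian part cannot increase this norm, and the second because $\Pi\le\openone$. The estimate is in the spirit of the uncertainty relations for skew information \cite{Luo}. We conclude that
\begin{equation}\label{tail}
\mathbb E\bigl[(Y-t)_+^2\bigr]\le\langle Z^\dagger Z\rangle .
\end{equation}

Fourth, we show that, with $k=h'(a)+2cb$,
\begin{equation}\label{scalar}
h(y)\ge ky-c(y-t)_+^2\qquad(0\le y\le1).
\end{equation}
From $h(a)-ah'(a)=a^2m(a)=c(a^2-t^2)$, the parabola $q(y)=ky-c(y-t)^2$ can be written as
\begin{equation*}
q(y)=h(a)+h'(a)(y-a)-c(y-a)^2 .
\end{equation*}
We claim that $q\le h$ on $[0,1]$. By the symmetry $(y,a)\to(1-y,1-a)$, it is enough to take $a\le1/2$. In this case $m(a)\ge m(1-a)$, because $m(y)=\int_0^1\dd s/[y(1-sy)]$ and
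\begin{equation*}
a(1-sa)-(1-a)[1-s(1-a)]=(2a-1)(1-s)\le0 .
\end{equation*}
Thus $c=m(a)$ and $t=0$. Since $[h(y)/y]'=-m(y)$,
\begin{equation*}
e(y)\equiv\frac{h(y)-q(y)}y=\int_a^y[m(a)-m(z)]\,\dd z .
\end{equation*}
The series $m(y)=1/y+\sum_{j\ge0}y^j/(j+2)$ shows that $m$ is convex and that $m'(y)\le-4+2<0$ for $y\le1/2$. Hence $e\ge0$ on $(0,a]$. On $[a,1]$ the integrand is first positive and then negative, so $e$ is smallest at an end point. There $e(a)=0$ and $e(1)=(1-a)^2[m(a)-m(1-a)]\ge0$. This proves the claim, and with it Eq.~(\ref{scalar}) for $y\ge t$. For $y<t$, concavity gives $h(y)\ge(y/t)h(t)\ge(y/t)q(t)=ky$.

Fifth, Eqs.~(\ref{HY}), (\ref{tail}) and (\ref{scalar}) give $H\ge\langle k\psi_1-cZ^\dagger Z\rangle$, and it remains to compare two $2\times2$ matrices. Using $c(a^2-t^2)=a^2m(a)$ for the first, and Eq.~(\ref{coef}) with $\sin\theta=\sqrt a\cos\varphi-\sqrt{1-a}\sin\varphi$ for the second, we find
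\begin{align*}
k\psi_1-cZ^\dagger Z&=\begin{pmatrix}h(a)&gh'(a)\\ gh'(a)&(1-a)h'(a)-\Delta_1\end{pmatrix},\\
\kappa\psi_1-\nu\psi_0&=\begin{pmatrix}h(a)&gh'(a)\\ gh'(a)&(1-a)h'(a)-\Delta_2\end{pmatrix},
\end{align*}
where
\begin{align*}
\Delta_1&=c\left[4g^2+\frac{g^4}{b^2}-2b(1-a)\right]=a\,m(a)\left[\frac1{\tau(a)}-a\right],\\
\Delta_2&=a\,m(a)\,g\cot\varphi=a\,m(a)\left[\frac{\sqrt a\cos\theta}{\sin\varphi}-a\right].
\end{align*}
Admissibility is exactly the condition $\Delta_1\le\Delta_2$. The first matrix then dominates the second, and positivity of $\langle\cdot\rangle$ proves Eq.~(\ref{linear}).

We can now prove Eq.~(\ref{rate}). For $d>0$, the value of $a$ in Eq.~(\ref{a}) lies in $(\omega,1)$ and satisfies $\sin^2\varphi=ad/p$. Equation~(\ref{region}) says that this $a$ is admissible, and Eq.~(\ref{linear}) becomes $H\ge(p/a)h(a)$. For $d=0$, Eq.~(\ref{a}) gives $a=\omega$. All values of $a$ slightly above $\omega$ are admissible, and $\kappa\to h(\omega)/\omega$ as $a\to\omega$, so the same bound holds.

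For the matching attack, note that $H\le h(p)$ and that $h(y)/y$ is strictly decreasing. The bound just proved therefore forces $p\le a$. Let the source emit $\cos\theta_0|\mathrm{vac}\rangle-\sin\theta_0|1\rangle$ for $x=0$ and $\cos\theta_1|\mathrm{vac}\rangle+\sin\theta_1|1\rangle$ for $x=1$, where $|1\rangle$ is a one-photon state. These states obey Eq.~(\ref{peak}) and have overlap $\cos\theta$. Eve shares a classical bit with the detector. With probability $p/a$, it tells the detector to measure in the basis of Eq.~(\ref{basis}) and to click on $|\chi\rangle$. Otherwise the detector stays silent. The click probabilities are $p$ and $(p/a)\sin^2\varphi=d$, and $H=(p/a)h(a)$. This completes the proof. The attack uses only the overlap of the two states, so it also works against an ideal laser whose phase Eve knows.

We turn to afterpulses and other memory effects. Run the generator for $n$ gates, choosing $x=0$ with probability $\gamma$, independently of everything that came before. Between gates, the source and the detector may exchange anything and update their memories in any way. We require only that Eq.~(\ref{peak}) holds in every gate and that the devices send nothing to Eve. Fix an admissible $a$ and a target $r$ in advance. Let $n_x$ be the number of clicks in gates with input $x$, and accept the run if
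\begin{equation}\label{test}
f\equiv\frac1{n\ln2}\left[\kappa n_1-\frac{1-\gamma}\gamma\,\nu n_0\right]\ge r .
\end{equation}

We use the entropy accumulation theorem (Theorem 4.4 of Ref.~\cite{DFR}) in the following form, with entropies in bits. Consider $n$ rounds that pass on a finite-dimensional memory, each with a binary output $B_i$ and a fresh independent input $X_i$. Let $f$ be an affine function of the distribution of $(X,B)$, whose coefficients lie in an interval of length $L$ containing zero. Suppose that $f$ is a lower bound on $H(B|XE')$ in each round, for every joint state of the memory and a reference system $E'$. Then, conditioned on the event $\Omega$ that the observed frequencies give $f\ge r$,
\begin{align*}
&H_{\min}^\varepsilon(B^n|X^nE)\ge nr\\
&\quad-2(\log_25+\lceil L\rceil)\sqrt{n\,[1-2\log_2(\varepsilon\Pr\Omega)]}.
\end{align*}
For the function in Eq.~(\ref{test}), the single-round value is $(1-\gamma)(\kappa p-\nu d)/\ln2$. Equation~(\ref{linear}) holds for every state of the memories, so the hypothesis is satisfied with $L=(\kappa+\nu/\gamma)/\ln2$. Two-universal hashing to $\ell$ bits leaves a trace distance of at most $2\varepsilon+2^{(\ell-H_{\min}^\varepsilon)/2}$ from an ideal secret string \cite{TSSR}. We hash the accepted output to
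\begin{equation}\label{length}
\ell=\bigl\lfloor nr-v\sqrt n+2\log_2\varepsilon\bigr\rfloor
\end{equation}
bits, where $v=2(\log_25+\lceil L\rceil)\sqrt{1-4\log_2\varepsilon}$. If $\Pr\Omega\ge\varepsilon$, the distance is at most $3\varepsilon$. In either case, the product of $\Pr\Omega$ and the distance is at most $3\varepsilon$, even when Eve learns the inputs and the hash function. No gate is discarded, and no model of the afterpulses is needed.

Suppose that the observed click frequencies converge to values $p$ and $d$ that obey Eq.~(\ref{region}). Choose $a$ from Eq.~(\ref{a}), or slightly above $\omega$ if $d=0$. Long runs are then accepted for any given $r<(1-\gamma)R/\ln2$. Letting $n\to\infty$ and then $\gamma\to0$, we extract $R/\ln2$ bits per pulse, and the entropy $h(\gamma)$ of the inputs tends to zero. Conversely, Eve can repeat the attack above independently in each gate. This leaves $H(B|XE)\le(1-\gamma)R+\gamma\ln2$, and no extraction from independent copies can asymptotically exceed the conditional entropy. Hence $R$ is the optimal rate. We have not optimized the $\sqrt n$ term; sharper accumulation theorems \cite{DF} can be used with the same $f$.

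Equation~(\ref{rate}) also changes the choice of the operating point, because hashing removes the bias and balanced raw bits are no longer the aim. For a detector of efficiency $\eta$ with $d=0$,
\begin{equation}\label{clean}
R=\frac{1-e^{-\eta\lambda}}{1-e^{-\lambda}}\,h(e^{-\lambda}).
\end{equation}
At $\eta=1$ and $\lambda=\ln2$ this is one full bit per pulse. At $\eta=0.1$, however, the balanced setting $\lambda=6.93$ of Ref.~\cite{Wei} leaves only $0.006$ bit per pulse once the detector is untrusted. Lowering the intensity to $\lambda=1.1$ raises this to $0.143$ bit. That is about the one bit in seven kept in Ref.~\cite{Wei}, now with a proof of secrecy. Table~\ref{tab} shows the effect of clicks without light. In these examples Eq.~(\ref{region}) tolerates ratios $d/p$ of a few percent.

\begin{table}
\caption{\label{tab}Values of Eq.~(\ref{rate}) for $\omega=1-e^{-\lambda}$. The first five rows correspond to $\eta\approx0.1$ and the last two to $\eta\approx1$. The fifth column is the right side of Eq.~(\ref{region}), which exceeds $d/p$ in every row. The entries are evaluations of the formulas, not measurements.}
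\begin{ruledtabular}
\begin{tabular}{cccccc}
$\lambda$&$p$&$d$&$a$&$\tau^2(1-\omega)$&bits per pulse\\
\hline
6.93&0.5&0&0.999&--&0.006\\
1.1&0.104&0&0.667&--&0.143\\
1.1&0.104&$10^{-5}$&0.675&0.026&0.140\\
1.1&0.104&$10^{-3}$&0.744&0.023&0.115\\
$\ln2$&0.067&$2\times10^{-3}$&0.637&0.044&0.100\\
$\ln2$&0.5&0&0.500&--&1\\
$\ln2$&0.5&$10^{-3}$&0.533&0.073&0.936\\
\end{tabular}
\end{ruledtabular}
\end{table}

The rate also exceeds anything that a single-round guessing probability can certify. For $d=0$, the attack above makes Eve's best guess fail with probability $(p/\omega)\min\{\omega,1-\omega\}$. With $p=1-e^{-\eta\lambda}$, this increases up to $\lambda=\ln2$ and decreases afterwards. The single-round min-entropy is therefore at most $\eta$ bits at any intensity. At $\eta=0.1$, Eq.~(\ref{clean}) gives $43\%$ more.

In summary, we have found the optimal secret rate of the weak-pulse QRNG with an untrusted detector, against general quantum attacks with memory, for all data obeying Eq.~(\ref{region}). For noisier detectors, Eqs.~(\ref{linear}) and (\ref{length}) remain valid for every admissible $a$, but we have not shown that they are tight. The peak bound (\ref{peak}) has to be trusted, and Eve must have no access to the system $F$ left in the source. In this respect our model differs from that of Ref.~\cite{Hahn}, where she holds a purification of the pulse. Such access would reveal the photon number of a phase-randomized pulse, and an on-off keyed click detector would then certify nothing. Under our assumptions, the generator of Ref.~\cite{Wei} needs only a randomly skipped trigger, a calibrated lower intensity and a hash function to reach the optimal rate.

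\end{document}
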